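\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the zero noise limit for singular ODE\\ with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gassiat and M\k{a}dry proved that a small fractional noise selects the extremal solutions of a scalar ODE with a power singularity, and that the selection time has a stretched exponential tail. We give a short proof of their theorem, for the whole range of parameters and with a larger tail exponent. The proof uses deterministic times only. The memory of the noise is controlled by the Borell--TIS inequality, and the solution is pushed away from the singularity by one Gaussian coordinate which has no effect on the later increments of the noise.
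\end{abstract}

\section{Introduction}

This note concerns the behaviour, as $\eps\to0$, of the solution to
\begin{equation}\label{eq:main}
X^\eps_t=\int_0^t f(X^\eps_r)\,dr+\eps W_t ,
\end{equation}
where $W$ is a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$ and $f$ is a power drift such as $\operatorname{sgn}(x)|x|^\gamma$, with $\gamma<1$. Without noise, a solution may rest at the origin for any length of time before leaving it. With noise, the equation is well posed for $\gamma>1-\frac1{2H}$, by the work of Catellier and Gubinelli \cite{CG16}. For small $H$ this range includes drifts which are only distributions.

\medskip
For Brownian noise, Bafico and Baldi \cite{BB82} showed that the limit is carried by the two extremal solutions $x^\pm$, those which leave the origin at once. Large deviations were obtained in \cite{GHR01}, and other proofs in \cite{Tre13,DF14}. For fractional noise and $\gamma>0$, Pilipenko and Proske \cite{PP18} gave a short proof of convergence, without a rate. The full range of $\gamma$, with a rate, is due to Gassiat and M\k{a}dry \cite{GM24}. In abridged form, their result is the following.

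\begin{theorem}\label{thm:short}
Let $1-\frac1{2H}<\gamma<1$, $\beta=\frac1{1-\gamma}$ and $t_\eps=\eps^{1/(\beta-H)}$. There are $\alpha\in(0,\beta)$, $\nu,\kappa,c>0$ and random times $\psi_\eps$ such that almost surely, for one of the two signs,
\[
\forall t\ge0,\qquad \pm X^\eps_{\psi_\eps+t}\ge |x^\pm_t|-\eps^\nu t^\alpha,
\]
and $\PP(\psi_\eps>zt_\eps)\le \exp(-cz^\kappa)$ for all $z\ge2$ and $\eps>0$.
\end{theorem}

The complete statement is Theorem \ref{thm:main} below. To our knowledge, \cite{GM24} contains its only proof so far. We give a much shorter one, which uses no result of that paper. From the theory of singular SDE we take only the well-posedness of \eqref{eq:main}, including continuity with respect to the drift.

\bigskip
\textbf{Difficulties and outline of the proof}

Scaling turns the problem into one about large times for $\eps=1$. Following Delarue and Flandoli \cite{DF14}, one then lets the solution make repeated attempts to escape to infinity. The difficulty is that the noise remembers the failed attempts. In \cite{GM24}, each attempt is followed until it fails, and an admissibility condition on the past is then restored by a random waiting time, in the manner of \cite{Hai05,PR20}.

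We keep the idea of waiting, but we never look at when or how an attempt fails. Time is cut into long deterministic blocks, with one attempt in the middle of each. An attempt has three stages.
\begin{itemize}
\item \textbf{Stage 1: waiting.} After half a block, the noise from the earlier blocks is harmless, except on an event so unlikely that a union bound over the blocks suffices.
\item \textbf{Stage 2: leaving $(-1,1)$.} This has a probability bounded below whatever the past. It is the only stage at which the singularity is seen.
\item \textbf{Stage 3: the push.} The future noise can be written as $V_t+(t\wedge1)Z$, with $Z$ a Gaussian variable independent of $V$ and of the past. A large $Z$ carries the solution far away in unit time, at no cost to the later increments. A barrier then keeps it away forever.
\end{itemize}
Success is recorded by the size of the solution at the end of the block, which is an adapted event.

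Several ingredients have antecedents. Comparison with the deterministic flow is used in \cite{Tre13,DF14,GM24}, and monotonicity for $\gamma>0$ is the basis of \cite{PP18}. For $\gamma\le0$, Stage 2 combines the Girsanov transform, as in \cite{NO02,CG16}, with relative entropy; see \cite{Han22} for entropy methods and \cite{AGRT25} for density bounds in this setting. A push by one Gaussian coordinate already appears in \cite[Section 3.2]{GM24}. There the coordinate is an increment of the underlying Brownian motion, and its after-effect has to be repaired. Our coordinate has no after-effect. The underlying device, a shift of the Brownian motion which leaves the later increments of the fBm unchanged, comes from Hairer's coupling \cite{Hai05}.

\bigskip
\textbf{Outline of the paper.} Section \ref{sec:result} states the theorem and the results we quote. Section \ref{sec:stages} treats the three stages, and Section \ref{sec:proof} assembles them. Section \ref{sec:tech} contains a second moment computation needed in Stage 2.

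\subsection{Notation}

Positive constants $c,C$, and those implicit in $\lesssim$, depend only on $H$, $f$ and the exponents $\alpha,\kappa,a$ introduced below, unless stated otherwise. We write $\EE^{\FF}$ and $\PP^{\FF}$ for conditional expectation and probability, $\mathcal C^\gamma$ for the Besov--H\"older space $B^\gamma_{\infty,\infty}(\RR)$, and $g_\sigma$ for the density of $\mathcal N(0,\sigma^2)$. The noise seen from time $u$ is the fBm
\[
W^u_t=W_{u+t}-W_u,\qquad t\ge0 .
\]

\section{Main result}\label{sec:result}

The assumptions are those of \cite{GM24}. Fix $H\in(0,1)$, $\gamma\in(1-\frac1{2H},1)$ and $A^+,A^->0$. The drift $f$ is a distribution on $\RR$, of regularity $\mathcal C^\gamma$ (locally, if $\gamma>0$), such that $f(\lambda\,\cdot)=\lambda^\gamma f$ for all $\lambda>0$ and
\[
f(x)=A^+x^\gamma\quad(x>0),\qquad f(x)=-A^-|x|^\gamma\quad(x<0).
\]
Set
\[
\beta=\frac1{1-\gamma},\qquad \varphi(x,t)=\big(x^{1/\beta}+t/\beta\big)^\beta,\qquad t_\eps=\eps^{1/(\beta-H)},\qquad x_\eps=t_\eps^\beta=\eps t_\eps^H .
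\]
Thus $\varphi$ is the semi-flow of $\dot x=x^\gamma$ on $(0,\infty)$, and $x^\pm_t=\pm\varphi(0,A^\pm t)$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(H,\beta)$ and
\begin{equation}\label{eq:kappa}
0<\kappa<\frac{2(\alpha\wedge1-H)}{1+2(\alpha\wedge1-H)} .
\end{equation}
For each $\eps>0$ there is a finite random time $\psi_\eps$ such that, almost surely on $C^\pm_\eps=\{\pm X^\eps_{\psi_\eps}>0\}$,
\begin{equation}\label{eq:bound}
\forall t\ge0,\qquad \pm X^\eps_{\psi_\eps+t}\ge\varphi(x_\eps,A^\pm t)-\eps t_\eps^{H-\alpha}t^\alpha .
\end{equation}
Moreover:
\begin{enumerate}
\item $\PP(\psi_\eps>z)\le\exp(-c(z/t_\eps)^\kappa)$ for all $z\ge2t_\eps$, with $c>0$ independent of $\eps$;
\item $\PP(C^+_\eps)=1-\PP(C^-_\eps)$ belongs to $(0,1)$ and is the same for all $\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{GM24}, where $\kappa<\frac23(\alpha\wedge1-H)$: the denominator in \eqref{eq:kappa} is less than $3$. The restriction $z\ge2t_\eps$ is implicit there, since the time constructed in that paper always exceeds $2t_\eps$. Theorem \ref{thm:short} follows with $\nu=(\beta-\alpha)/(\beta-H)$.
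\end{remark}

\begin{remark}
The proof applies unchanged when $\varphi(x_\eps,\cdot)$ is replaced in \eqref{eq:bound} by $\varphi(Lx_\eps,\cdot)$, for any fixed $L>0$; only the threshold $R_K$ in Lemma \ref{lem:barrier} has to be increased. This covers the explicit formula for $\varphi$ printed in \cite{GM24}, which corresponds to $L=(1-\gamma)^\beta$.
\end{remark}

We first reduce to $\eps=1$, as in \cite{DF14,PP18,GM24}. By homogeneity, $t_\eps x_\eps^{-1}f(x_\eps\,\cdot)=f$. Hence $x_\eps^{-1}X^\eps_{t_\eps t}$ solves \eqref{eq:main} with unit intensity, driven by the fBm $t_\eps^{-H}W_{t_\eps t}$. Also,
\[
x_\eps\big(\varphi(1,A^\pm t/t_\eps)-(t/t_\eps)^\alpha\big)=\varphi(x_\eps,A^\pm t)-\eps t_\eps^{H-\alpha}t^\alpha .
\]
So it suffices to construct a time $\psi$, as a measurable function of $X:=X^1$, which has the required properties for $\eps=1$. One then takes for $\psi_\eps/t_\eps$ the same function of the rescaled solution, and $\PP(C_\eps^\pm)$ does not depend on $\eps$. From now on $\eps=1$.

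\subsection{Preliminaries}

Since only the law of $X$ matters, we may use the Mandelbrot--Van Ness representation
\[
W_t=c_H\int_{-\infty}^t\big((t-r)^{H-1/2}-(-r)_+^{H-1/2}\big)\,dB_r ,
\]
where $B$ is a two-sided Brownian motion and $y_+^p$ is read as $0$ for $y\le0$. Let $\FF_t$ be generated by the increments of $B$ before time $t$.

\medskip
\emph{Well-posedness.} We quote the following from \cite{CG16} and \cite[Theorem 1.4 (i), (ii), with $q=2$]{GG25}. If $1-\frac1{2H}<\gamma'<1$ and $b\in\mathcal C^{\gamma'}$, the equation $dX=b(X)dt+dW$, $X_0=0$, has a path-by-path unique solution, which is continuous and adapted to $W$. If $\tilde X$ is the solution with drift $\tilde b$, then for each $T$ we have $\EE\sup_{[0,T]}|X-\tilde X|\le C_T\norm{b-\tilde b}_{\mathcal C^{\gamma'-1}}$, uniformly over $b,\tilde b$ in bounded subsets of $\mathcal C^{\gamma'}$.

For $\gamma>0$, this applies to $f$ after localisation, as $f$ grows sublinearly, and $X$ is a classical solution. For $\gamma\le0$, put $f_\eta=f*g_\eta$ and let $X^{(\eta)}$ be the solution with this bounded Lipschitz drift. Taking $\gamma'$ slightly below $\gamma$, we obtain
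\begin{equation}\label{eq:approx}
X^{(\eta)}\to X\quad\text{in probability, locally uniformly, as }\eta\to0 .
\end{equation}
In all cases, $X$ solves the equation classically on every interval on which it does not vanish.

\medskip
\emph{The Borell--TIS inequality} \cite[Theorem 2.1.1]{AT07}. Let $(\xi_i)$ be a countable, almost surely bounded, centred Gaussian family, and let $S=\sup_i|\xi_i|$ and $\sigma^2=\sup_i\EE\xi_i^2$. Then $\EE S<\infty$ and $\PP(S>\EE S+x)\le e^{-x^2/(2\sigma^2)}$ for $x>0$.

\medskip
\emph{One exponent and one norm.} By \eqref{eq:kappa} we can fix $a\in(H,\alpha\wedge1)$ such that, with $\delta=a-H$,
\begin{equation}\label{eq:a}
\kappa\le\frac{2\delta}{1+2\delta}\qquad\text{and}\qquad a\ne\beta-1 .
\end{equation}
For a continuous path $w$, let
\[
\norm{w}=\sup_{t>0}\frac{|w_t|}{t^{H/2}\vee t^a}.
\]
By the H\"older continuity of fBm at $0$ and its growth at infinity, $\norm W<\infty$ almost surely. By Borell--TIS, $m:=\EE\norm W$ is finite and $\norm W$ has Gaussian tails. Self-similarity then gives, for all $u\ge0$ and $R>0$,
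\begin{equation}\label{eq:tail}
\PP\big(\exists t\ge0:\ |W^u_t|>(R+t)^a\big)=\PP\big(\exists t\ge0:\ |W_t|>R^\delta(1+t)^a\big)\le\PP(\norm W>R^\delta)\le Ce^{-cR^{2\delta}} .
\end{equation}

The next lemma provides the coordinate used for the push.

\begin{lemma}\label{lem:split}
For every $u\ge0$ we can write
\[
W^u_t=V^u_t+(t\wedge1)Z^u,\qquad t\ge0,
\]
where $Z^u$ is a non-degenerate centred Gaussian variable, independent of $\FF_u\vee\sigma(V^u)$, whose law does not depend on $u$.
\end{lemma}

\begin{proof}
The function $k(r)=r^{1/2-H}-(r-1)_+^{1/2-H}$ is in $L^2(0,\infty)$, because $H<1$ and $k(r)=O(r^{-1/2-H})$ at infinity. The variable $\zeta=\int_0^\infty k(r)\,dB_{u+r}$ is independent of $\FF_u$. By scaling, $c_H\int_0^t(t-r)^{H-1/2}r^{1/2-H}dr=c_1t$ for some $c_1>0$. Therefore
\[
\EE[W^u_t\zeta]=c_H\int_0^t(t-r)^{H-1/2}k(r)\,dr=c_1\big(t-(t-1)_+\big)=c_1(t\wedge1).
\]
With $Z^u=c_1\zeta/\EE\zeta^2$, the process $V^u_t=W^u_t-(t\wedge1)Z^u$ is uncorrelated with $\zeta$. All variables are jointly Gaussian, so the independence follows.
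\end{proof}

\section{Construction of $\psi$}\label{sec:stages}

\begin{definition}
We say that $X$ \emph{escapes to $\pm\infty$ at time $u$} if
\[
\forall t\ge0,\qquad \pm X_{u+t}\ge\varphi(1,A^\pm t)-t^\alpha .
\]
We let $\psi$ be the first integer time at which $X$ escapes, in either direction.
\end{definition}

Such an escape implies $\pm X_u\ge1$ and, since $\alpha<\beta$, that $X_t\to\pm\infty$. The bound \eqref{eq:bound} holds by definition when $\psi<\infty$. What has to be proved is the tail estimate, and that both directions occur.

\subsection{Stage 1: waiting}

\begin{proposition}\label{prop:wait}
For all $s\ge0$ and $\ell\ge1$,
\[
\PP\big(\EE^{\FF_s}\norm{W^{s+\ell}}>4m\big)\le e^{-c\ell^{2\delta}} .
\]
\end{proposition}

\begin{proof}
Let $P_t=\EE^{\FF_s}W^{s+\ell}_t$, and compute norms over rational $t$. Jensen's inequality gives $\EE\norm P\le m$. The process $W^{s+\ell}-P$ is independent of $\FF_s$ and its expected norm is at most $2m$, so
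\[
\EE^{\FF_s}\norm{W^{s+\ell}}\le\norm P+2m .
\]
We have $\EE P_t^2\le\EE W_t^2\lesssim t^{2H}$, and also
\[
\EE P_t^2=c_H^2\int_\ell^\infty\big((r+t)^{H-1/2}-r^{H-1/2}\big)^2dr\lesssim t^2\ell^{2H-2}.
\]
Use the first bound for $t\ge\ell$ and the second for $t\le\ell$. Since $H<a<1$, they give $\EE P_t^2\lesssim t^{2a}\ell^{-2\delta}$ for all $t$. By Borell--TIS, $\PP(\norm P>2m)\le e^{-c\ell^{2\delta}}$.
\end{proof}

\subsection{Stage 2: leaving $(-1,1)$}

\begin{proposition}\label{prop:exit}
There is $q>0$ such that, for every $s\ge0$, $\PP^{\FF_s}(|X_{s+1}|\ge1)\ge q$ almost surely. Moreover, $\PP(X_1\ge1)$ and $\PP(X_1\le-1)$ are positive.
\end{proposition}

\begin{proof}
\emph{The case $\gamma>0$.} Apply Lemma \ref{lem:split} at time $s$, and condition on $\FF_s$ and $V^s$. Then $X_{s+1}$ is a function of $Z^s$. For almost every value $z$ of $Z^s$, it is the endpoint $x^z_1$ of a solution to
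\[
x^z_t=X_s+\int_0^tf(x^z_r)\,dr+V^s_t+zt,\qquad t\in[0,1].
\]
If $z>z'$, the difference $x^z-x^{z'}$ is $C^1$ and starts from $0$. Since $f$ is increasing, its derivative is at least $z-z'$ whenever it is non-negative. Hence $x^z_1-x^{z'}_1\ge z-z'$. The values of $z$ with $|x^z_1|<1$ therefore lie in an interval of length $2$, and we can take $q=\PP(|Z^s|>1)$. Also $x^z_1\to\pm\infty$ as $z\to\pm\infty$, which for $s=0$ gives the second claim.

\medskip
\emph{The case $\gamma\le0$.} Here $H<1/2$. Fix $E\in\FF_s$ of positive probability and let $\PP_E=\PP(\,\cdot\mid E)$. Fix $\eta>0$, and for $t\in[0,1]$ write
\[
Y_t:=X^{(\eta)}_s+W^s_t=y_t+N_t,\qquad N_t=c_H\int_0^t(t-r)^{H-1/2}\,dB_{s+r},
\]
where $y$ is an $\FF_s$-measurable continuous path. Define the bounded adapted process
\[
h_t=c_2\int_0^t(t-r)^{-H-1/2}f_\eta(Y_r)\,dr,\qquad c_2^{-1}=c_H\int_0^1(1-r)^{H-1/2}r^{-H-1/2}\,dr .
\]
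By Fubini's theorem, $c_H\int_0^t(t-r)^{H-1/2}h_r\,dr=\int_0^tf_\eta(Y_r)\,dr$. Let
\[
d\QQ=\exp\Big(\int_0^1h_t\,dB_{s+t}-\frac12\int_0^1h_t^2\,dt\Big)\,d\PP_E .
\]
Then $\QQ=\PP_E$ on $\FF_s$. By Girsanov's theorem, $\tilde B_t=B_{s+t}-B_s-\int_0^th_r\,dr$ is under $\QQ$ a Brownian motion independent of $\FF_s$, and
\[
Y_t=y_t+\int_0^tf_\eta(Y_r)\,dr+c_H\int_0^t(t-r)^{H-1/2}\,d\tilde B_r .
\]
This is the equation solved by $X^{(\eta)}_{s+\cdot}$, and its drift is Lipschitz. So the law of $Y_1$ under $\QQ$ is the law of $X^{(\eta)}_{s+1}$ under $\PP_E$.

Under $\PP_E$, the process $Y$ is Gaussian given $\FF_s$. Lemma \ref{lem:moment} below, applied conditionally on $\FF_s$, bounds the relative entropy uniformly in $s$, $E$ and $\eta$:
\[
\operatorname{Ent}(\PP_E\mid\QQ)=\frac12\,\EE\Big[\int_0^1h_t^2\,dt\,\Big|\,E\Big]\le C .
\]
The entropy inequality $\PP_E(D)\log(1/\QQ(D))\le\operatorname{Ent}(\PP_E\mid\QQ)+\log2$, valid for every event $D$, now gives for any closed set $\Gamma\subset\RR$
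\begin{equation}\label{eq:entropy}
\PP_E\big(X^{(\eta)}_{s+1}\in\Gamma\big)\ge\exp\big(-C/\PP_E(Y_1\in\Gamma)\big).
\end{equation}
For $\Gamma=\{|x|\ge1\}$, the symmetry of $N_1$ gives $\PP_E(Y_1\in\Gamma)\ge\PP(N_1\ge1)$. Let $\eta\to0$, using \eqref{eq:approx} and the fact that $\Gamma$ is closed. We get $\PP_E(|X_{s+1}|\ge1)\ge q:=\exp(-C/\PP(N_1\ge1))$, which is the first claim since $E$ is arbitrary. For the second claim, use \eqref{eq:entropy} in the same way with $s=0$, $E=\Omega$ and $\Gamma=\{\pm x\ge1\}$; in this case $Y_1=W_1$.
\end{proof}

\subsection{Stage 3: the push}

This stage is pathwise.

\begin{proposition}\label{prop:push}
For every $K\ge1$ there is $M_K$ such that, for all $u\ge0$, $X$ escapes to $\pm\infty$ at time $u+1$ on the event
\[
\{\pm X_u\ge1,\quad\norm{V^u}\le K,\quad\pm Z^u\ge M_K\}.
\]
\end{proposition}

We deduce it from a barrier estimate, which treats both signs of $\gamma$ at once.

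\begin{lemma}\label{lem:barrier}
For every $K\ge1$ there is $R_K\ge1$ with the following property. If $R\ge R_K$, $\pm X_u\ge R^\beta$, and $|W^u_t|\le K(R+t)^a$ for all $t\ge0$, then $X$ escapes to $\pm\infty$ at time $u$.
\end{lemma}

\begin{proof}
We treat the sign $+$; for the other, consider $-X$. Constants here may depend on $K$, but not on $R$ or $t$. Put $\theta=A^+/\beta$ and $\rho_t=R/2+\theta t$, so that $|W^u_t|\le K'\rho_t^a$ for a constant $K'$. Since $a\ne\beta-1$, we can define $\lambda\in\RR$ by
\[
(\beta-1-a)\lambda=|\beta-1|K'+1 .
\]
Let $\Lambda=|\lambda|+K'$. We compare
\[
y_t=X_{u+t}-W^u_t\qquad\text{with}\qquad z_t=\rho_t^\beta+\lambda\rho_t^a .
\]
As $a<\beta$, for large $R$ we have $y_0>z_0$, and $\rho_t^\beta>\Lambda\rho_t^a$ for all $t$.

Suppose that $y$ meets $z$, for the first time at $t$. On $[0,t]$ we have $X_{u+\cdot}\ge\rho^\beta-\Lambda\rho^a>0$. So $y$ is $C^1$ there, with $y'=A^+X_{u+\cdot}^\gamma$, and $y'_t\le z'_t$. On the other hand, $X_{u+t}=\rho_t^\beta+\mu\rho_t^a$ with $|\mu-\lambda|\le K'$. Using $\beta\gamma=\beta-1$ and Taylor's formula,
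\begin{align*}
y'_t-z'_t&=\theta\beta\rho_t^{\beta-1}\big[(1+\mu\rho_t^{a-\beta})^\gamma-1\big]-\theta a\lambda\rho_t^{a-1}\\
&=\theta\rho_t^{a-1}\big[(\beta-1)\mu-a\lambda+O(R^{a-\beta})\big].
\end{align*}
The choice of $\lambda$ ensures that $(\beta-1)\mu-a\lambda\ge1$. Thus $y'_t>z'_t$ for large $R$, a contradiction. It follows that $X_{u+t}\ge\rho_t^\beta-\Lambda\rho_t^a$ for all $t\ge0$.

Since $\varphi(1,A^+t)=(1+\theta t)^\beta\le(R/4+\theta t)^\beta$ for $R\ge4$, it remains to check that
\[
\Lambda\rho_t^a\le t^\alpha+(R/2+\theta t)^\beta-(R/4+\theta t)^\beta .
\]
For $t\ge R$, the left side is $O(t^a)$ and the right side is at least $t^\alpha$. For $t\le R$, the left side is $O(R^a)$ and the right side is at least $cR^\beta$. As $a<\alpha<\beta$, the inequality holds for all $t$ once $R$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push}]
Take $M_K=K^{1+2/H}+R_{2K}^\beta$, and again consider the sign $+$. For $t\le1$, and as long as $X$ has not vanished, the drift is positive and
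\[
X_{u+t}\ge1+M_Kt-Kt^{H/2}.
\]
The right side is positive on $[0,1]$: we have $Kt^{H/2}<1$ if $t<K^{-2/H}$, and $M_Kt\ge K$ otherwise. So $X$ does not vanish on $[u,u+1]$, and $X_{u+1}\ge R_{2K}^\beta$. The later increments do not involve $Z^u$:
\[
|W^{u+1}_t|=|V^u_{1+t}-V^u_1|\le2K(1+t)^a\le 2K(R_{2K}+t)^a .
\]
Lemma \ref{lem:barrier} applies at time $u+1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The three stages combine into an estimate for one attempt.

\begin{proposition}\label{prop:attempt}
There is $p\in(0,1)$ such that, for all $s\ge0$ and $\ell\ge1$, there is an event $G\in\FF_s$ with $\PP(G^c)\le e^{-c\ell^{2\delta}}$ on which
\[
\PP^{\FF_s}(X\text{ escapes at time }s+\ell+1)\ge p .
\]
\end{proposition}

\begin{proof}
Let $u=s+\ell$ and $G=\{\EE^{\FF_s}\norm{W^u}\le4m\}$. Proposition \ref{prop:wait} bounds $\PP(G^c)$. Since $\norm{V^u}\le\norm{W^u}+|Z^u|$, Markov's inequality provides a constant $K\ge1$, independent of $s$ and $\ell$, such that $\PP^{\FF_s}(\norm{V^u}>K)\le q/2$ on $G$. Together with Proposition \ref{prop:exit} at time $u-1\ge s$, this yields
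\[
\PP^{\FF_s}\big(|X_u|\ge1,\ \norm{V^u}\le K\big)\ge q/2\qquad\text{on }G .
\]
The variable $Z^u$ is symmetric and independent of $\FF_u\vee\sigma(V^u)$. By Proposition \ref{prop:push}, the claim holds with $p=\frac q2\,\PP(Z^0\ge M_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Both directions occur.} By Proposition \ref{prop:exit}, the event $\{\pm X_1\ge1,\ \norm{V^1}\le K\}$ has positive probability for large $K$. It is independent of $Z^1$. By Proposition \ref{prop:push}, $X$ therefore escapes to $\pm\infty$ at time $2$ with positive probability. On that event $\psi\le2$ and $X_t\to\pm\infty$, so the escape at time $\psi$ is in the same direction. Hence
\begin{equation}\label{eq:both}
\PP(\psi\le2,\ X_\psi>0)>0\qquad\text{and}\qquad\PP(\psi\le2,\ X_\psi<0)>0 .
\end{equation}

\emph{The tail of $\psi$.} Let $\ell$ be a large integer, and set
\[
s_j=j(2\ell+1),\qquad R=\frac{A^+\wedge A^-}{2\beta}\,\ell,\qquad D_j=\{|X_{s_j}|\ge R^\beta\}\in\FF_{s_j}.
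\]
Let $G_j\in\FF_{s_j}$ be the event given by Proposition \ref{prop:attempt} for $s=s_j$. If $X$ escapes at time $s_j+\ell+1$, then $|X_{s_{j+1}}|\ge(2R)^\beta-\ell^\alpha\ge R^\beta$. So $\PP^{\FF_{s_j}}(D_{j+1})\ge p$ on $G_j$, and successive conditioning gives
\[
\PP\Big(\bigcap_{j=0}^{n-1}\big(G_j\setminus D_{j+1}\big)\Big)\le(1-p)^n .
\]
Outside this intersection, either some $G_j$ with $j<n$ fails, or some $D_j$ with $1\le j\le n$ occurs. In the second case, Lemma \ref{lem:barrier} with $K=1$ shows that $\psi\le s_j$, unless $|W^{s_j}_t|>(R+t)^a$ for some $t$. A union bound and \eqref{eq:tail} give
\[
\PP\big(\psi>n(2\ell+1)\big)\le(1-p)^n+Cn\,e^{-c\ell^{2\delta}} .
\]
For large $z$, choose $\ell=\lfloor z^{1-\kappa}\rfloor$ and $n=\lfloor z/(2\ell+1)\rfloor$. Then $n$ is of order $z^\kappa$, and $\ell^{2\delta}\gtrsim z^\kappa$ by \eqref{eq:a}. Thus $\PP(\psi>z)\le e^{-cz^\kappa}$ for large $z$. Since $\PP(\psi>2)<1$ by \eqref{eq:both}, the bound extends to all $z\ge2$ after decreasing $c$.

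This proves (1). In particular $\psi<\infty$ almost surely, so that $|X_\psi|\ge1$ and \eqref{eq:bound} holds, and (2) follows from \eqref{eq:both}.
\end{proof}

\section{A technical estimate}\label{sec:tech}

It remains to prove the bound used for the entropy in Stage 2.

\begin{lemma}\label{lem:moment}
Assume $\gamma\le0$. Let $Y_t=y_t+N_t$, where $y$ is a deterministic continuous path and $N_t=c_H\int_0^t(t-r)^{H-1/2}dB_r$. Then, uniformly in $y$, $\eta>0$ and $t\in(0,1]$,
\[
\EE\Big(\int_0^t(t-r)^{-H-1/2}f_\eta(Y_r)\,dr\Big)^2\le C .
\]
\end{lemma}

\begin{proof}
The function $f*g_1$ is bounded, so homogeneity gives
\begin{equation}\label{eq:heat}
\norm{f_\eta*g_\sigma}_\infty\le\norm{f*g_\sigma}_\infty=C\sigma^\gamma,\qquad\sigma>0 .
\end{equation}
Let $0<r<r'$ and $\tau=r\wedge(r'-r)$. For $b,b'\in\RR$, put $\xi=bN_r+b'N_{r'}$. Keeping only the contribution of $B$ on $[r,r']$ gives $|b'|(r'-r)^H\lesssim\norm\xi_{L^2}$. Next, $(b+b')N_r=\xi-b'(N_{r'}-N_r)$ and $\norm{N_{r'}-N_r}_{L^2}\le\norm{W_{r'}-W_r}_{L^2}\lesssim(r'-r)^H$, so also $|b+b'|r^H\lesssim\norm\xi_{L^2}$.

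The covariance matrix of $(N_r,N_{r'})$ is therefore at least $c^2\tau^{2H}\,\mathrm{Id}$. In law, this vector is the sum of an $\mathcal N(0,c^2\tau^{2H}\mathrm{Id})$ vector and an independent one. Integrating the former first and using \eqref{eq:heat},
\[
\big|\EE f_\eta(Y_r)f_\eta(Y_{r'})\big|\lesssim\tau^{2H\gamma}\le r^{2H\gamma}+(r'-r)^{2H\gamma}.
\]
The second moment in the statement is thus at most a constant times
\begin{multline*}
\int_0^t\!\!\int_r^t(t-r)^{-H-1/2}(t-r')^{-H-1/2}\big(r^{2H\gamma}+(r'-r)^{2H\gamma}\big)\,dr'\,dr\\
\lesssim\int_0^t\big(r^{2H\gamma}(t-r)^{-2H}+(t-r)^{-2H(1-\gamma)}\big)\,dr\lesssim t^{1-2H(1-\gamma)}\le1 .
\end{multline*}
All these integrals converge because $2H+2H|\gamma|=2H(1-\gamma)<1$, which is the assumption $\gamma>1-\frac1{2H}$.
\end{proof}

\end{document}
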